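\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ff}{{\mathbf f}}
\newcommand{\pp}{{\mathbf p}}
\newcommand{\NN}{{\mathcal N}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmAone}{Theorem A1}
\newtheorem*{thmAtwo}{Theorem A2}

\title{Topology of droplets beyond quadrature domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The equilibrium measure of mass $t$ in the external field $Q(z)=|z|^2$ is supported on the disc $\{|z|^2\le t\}$. For $Q(z)=|z^m-1|^2$ the support is the lemniscate
$$\{|z^m-1|^2\le t/m\},$$
which has $m$ components until they merge at $t=m$. Such supports are called {\it droplets}. They appear as limiting spectra of random normal matrices and as contact sets in the obstacle problem. As $t$ increases they form a Hele-Shaw flow, see \cite{ST,HM}.

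How complicated can a droplet be, given the formula for $Q$? On the real line, a polynomial field of degree $2m$ produces at most $m$ intervals \cite{DKM}. In the plane, Lee and Makarov \cite{LM} answered the question for algebraic potentials with {\it constant Laplacian}. The complement of the droplet is then a union of quadrature domains, and the dynamics of the Schwarz reflection gives sharp bounds on their connectivity. See \cite{RM} for bounds that include singular points, and \cite{DLS,GM,Gr} for quadrature domains with certain non-constant weights.

If $\Delta Q=4|q'|^2$ for a polynomial $q$, the reflection is multivalued, but Gustafsson's Schottky double \cite{Gu} still shows that the boundary is algebraic, so Harnack's theorem applies. For a general polynomial potential neither tool is available. Lewy and Stampacchia \cite{LS} determined the topology of the contact set under a convexity assumption. Sakai's theorems \cite{Sa1,Sa2} show that a droplet has finitely many components when $\Delta Q$ is positive and real analytic, but they give no bound, and for smooth data even finiteness fails \cite{Sch}. We know of no earlier bound in terms of the degree for a class of non-convex, non-radial potentials without this algebraic structure.

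A second question concerns the whole flow. Components appear and merge as $t$ grows, so a bound at each fixed time does not limit the number of such events. Lee and Makarov \cite[\S5.1]{LM} expected this number to be finite in the algebraic case. The local structure of singular points in space-time is studied in \cite{CKM}.

In this paper we give one explicit bound that addresses both questions. It holds for polynomial potentials, with point charges allowed, whose Laplacian has {\it one positive square} as a Hermitian form. This class contains an open set of potentials of every bidegree $(m,m)$. We show that for degree $2m$ and $d$ charges, at most $5(m+d)^2$ components are born during the entire flow. The case of an arbitrary polynomial potential remains open.

The method is to double the variables. Let $u$ be the solution of the obstacle problem and $D$ the diastasis of $Q$ in the sense of Calabi \cite{Cal}. The function
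$$A(x,y)=u(x)+u(y)-D(x,y)$$
decreases with time, and it is pluriharmonic as long as $x$ and $y$ are outside the droplet. The birth of a component attaches a $2$-cell to a sublevel set of $A$. These cells could be cancelled by critical points with one coordinate in the droplet, but the signature condition keeps such points above the level. We then bound the number of cells by comparing the sublevel set with the complement of an algebraic curve. The index argument is that of Andreotti and Frankel \cite{AF}. On the real line, the motion of critical points with the mass was used to study phase transitions in \cite{MOR}.

The bounds are stated in Section 1 as Theorem A, and their consequences for topological transitions are derived in Section 2. Section 3 introduces the doubled problem. Section 4 proves Theorem A for non-degenerate potentials, and Section 5 removes the non-degeneracy assumption.

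\section{Droplets of Lorentzian potentials}

\subsection{Lorentzian potentials}
We call $Q$ a {\it Lorentzian potential} of degree $2m\ge2$ with $d\ge0$ charges if
\begin{equation}\label{Q}
Q(z)=|q(z)|^2-\sum_{j=1}^k|p_j(z)|^2-2\Re P(z)-L(z),\qquad L(z)=\sum_{i=1}^dc_i\log|z-a_i|^2.
\end{equation}
Here $q,p_j,P$ are complex polynomials with $\deg q=m$, $\deg p_j\le m$, $\deg P\le 2m$, the points $a_i$ are distinct, and $c_i>0$. The leading part of $Q$ has the form
$$\alpha|z|^{2m}-2\Re(\beta z^{2m}),$$
and we require it to be positive, i.e.\ $\alpha>2|\beta|$.

We write $\pp=(p_1,\dots,p_k)$ and $\ff=(q,\pp)$, and we equip $\CC^{1+k}$ with the form $\langle v,w\rangle=v_0\overline w_0-\sum_{j\ge1} v_j\overline w_j$. Away from the charges,
$$\rho:=\tfrac14\Delta Q=\langle\ff',\ff'\rangle=|q'|^2-\|\pp'\|^2.$$

\subsection{Droplets}\label{sec-droplets}
For $t>0$ let $V_t$ be the largest subharmonic function such that $V_t\le Q$ and $V_t\le t\log|z|^2+O(1)$ at infinity. Denote
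$$u_t=Q-V_t\ge0,\qquad K_t=\{u_t=0\}.$$
We will use the following standard facts, see \cite{ST,HM,Caf}.
\begin{itemize}
\item[(a)] The set $K_t$ is compact, $V_t\in C^{1,1}_{\rm loc}$, and
$$V_t(z)=\int\log|z-\zeta|^2\,\dd\sigma_t(\zeta)+{\rm const},\qquad \dd\sigma_t=\tfrac1\pi\,\rho\,{\bf 1}_{K_t}\,\dd x\,\dd y,$$
where $\sigma_t$ is the equilibrium measure of mass $t$. The {\it droplet} is the set $S_t={\rm supp}\,\sigma_t\subset K_t$.
\item[(b)] $V_t$, $K_t$, $\sigma_t$ and $S_t$ increase with $t$.
\item[(c)] If the coefficients of the polynomial part of $Q$ are slightly perturbed, then $K_t$ stays in a fixed disc, $V_t$ changes continuously in the uniform norm, and $\sigma_t$ changes continuously in the weak topology.
\end{itemize}
For $t\le 0$ we put $V_t=\min Q+t$ and $S_t=\emptyset$; thus $K_t=\emptyset$ for $t<0$. It follows from (a) and (b) that $t\mapsto V_t$ is continuous in $C^1_{\rm loc}$, and that $\nabla V_t$ is bounded in $\CC$, uniformly for $t$ in a bounded interval.

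\subsection{First examples}
\begin{itemize}
\item For $m=1$ we get the algebraic Hele-Shaw potentials that need no localization, see \cite[\S2.2]{LM}.
\item For $\pp=0$ we get the lemniscate potentials $|q|^2$, in particular $|z|^{2m}$, with harmonic terms and point charges.
\item A quartic polynomial with leading part $|z|^4$ is Lorentzian exactly when its Laplacian vanishes somewhere. An example is $|z|^4-c|z|^2-\Re P(z)$ with $c\ge0$ and $\deg P\le3$.
\item A real polynomial $\sum_{j,l=0}^mQ_{jl}z^j\overline z^l$ with $Q_{mm}>0$ is Lorentzian if the Hermitian matrix $(Q_{jl})_{1\le j,l\le m}$ has signature $(1,m-1)$. This is an open condition on the coefficients.
\end{itemize}

\subsection{Bounds on the number of components}
A {\it hole} of a compact set is a bounded component of its complement. Denote
\begin{equation}\label{B}
B(m,d)=(2m+d-1)^2+(m-1)(m+2d-2)\ \le\ 5(m+d)^2 .
\end{equation}

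\begin{thmAone}
Every droplet of a Lorentzian potential of degree $2m$ with $d$ charges has at most $B(m,d)$ components and at most $m+d-1$ holes.
\end{thmAone}

The same number bounds all the components that ever appear. For $s<t$ let
$$b(s,t)=\#\{\text{components of $S_t$ disjoint from $S_s$}\}.$$

\begin{thmAtwo}
For a Lorentzian potential of degree $2m$ with $d$ charges, and for any times $0=t_0<t_1<\dots<t_N$,
$$\sum_{i=1}^N b(t_{i-1},t_i)\le B(m,d).$$
\end{thmAtwo}

The bound on components in Theorem A1 is the case $N=1$ of Theorem A2. The bound on holes is elementary, see Lemma \ref{holes}.

{\bf Remarks.}
\begin{itemize}
\item[(a)] No regularity or genericity is assumed, and the bounds do not depend on the size of the coefficients.
\item[(b)] We do not know whether the quadratic order is sharp. For $m=1$ the bound of \cite{LM} at a fixed time is linear in $d$, and so is better than Theorem A1. It does not imply Theorem A2.
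\item[(c)] The theorems do not cover potentials with two or more positive squares, such as harmonic perturbations of $|z|^4+|z|^2$. The step that fails is Lemma \ref{gap}.
\end{itemize}

\section{Topological transitions}

\subsection{Holes}
\begin{lemma}\label{holes}
Every hole of $S_t$ contains a charge or a zero of $q'$, and it remains a hole of $S_{t'}$ for all $t'>t$.
\end{lemma}
\begin{proof}
Let $O$ be a hole without charges. In $O$ we have $u_t\ge0$ and $\Delta u_t=4\rho$, and $u_t=0$ on $\partial O$. Since $\rho$ does not vanish identically in $O$, the maximum principle shows that $\rho<0$ somewhere in $O$.

The open set $\{\|\pp'/q'\|>1\}$, poles included, is bounded because $\alpha>0$. It differs from $\{\rho<0\}$ by finitely many points, so it carries no mass and is disjoint from $S_t$. Hence $O$ contains one of its components. By the maximum principle that component contains a pole of $\pp'/q'$, which is a zero of $q'$.

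In any hole $O$ of $S_t$, the function $V_{t'}-V_t$ is subharmonic and non-negative, and it vanishes on $\partial O$. So it vanishes identically, and $\sigma_{t'}(O)=0$.
\end{proof}

\subsection{The number of transitions}
We call the step from $S_s$ to $S_t$, $s<t$, {\it laminar} if the inclusion induces a bijection of components and the two droplets have the same holes. A time $t>0$ is a {\it transition time} if each of its neighborhoods contains a step that is not laminar. A composition of laminar steps is laminar, so all steps within an interval free of transition times are laminar.

\begin{thm}\label{trans}
The Hele-Shaw flow $\{S_t\}_{t>0}$ of a Lorentzian potential has at most $2B(m,d)+m+d-2$ transition times.
\end{thm}
\begin{proof}
Consider a partition $0=t_0<\dots<t_N$. By Theorem A2, at most $B(m,d)$ of its steps contain a birth. The final number of components is positive and equals the number of births minus the number of components lost by merging. So at most $B(m,d)-1$ steps contain a merger. By Lemma \ref{holes}, at most $m+d-1$ steps change the set of holes. Finally, any finite set of transition times gives that many disjoint non-laminar steps.
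\end{proof}

\section{The doubled obstacle problem}

In this section and the next we assume that $Q$ is {\it non-degenerate}:
\begin{equation}\label{nondeg}
\beta\ne0,\qquad\text{and one of the $p_j$ is a non-zero multiple of $z$.}
\end{equation}
We fix a final time $T>0$.

\subsection{Doubling}
Let $X=(\CC\setminus\{a_1,\dots,a_d\})^2$. We write points of $X$ as $(x,y)$, and we use $(x,w)$ with $w=\overline y$ as {\it complex} coordinates. Define
$$D(x,y)=\langle\ff(x)-\ff(y),\,\ff(x)-\ff(y)\rangle,\qquad A_t(x,y)=u_t(x)+u_t(y)-D(x,y).$$
The function $A_t$ is symmetric and of class $C^1$, it decreases with $t$, and $A_t(z,z)=2u_t(z)$. It tends to $+\infty$ at the lines removed from $\CC^2$. Expanding $D$, we find
\begin{equation}\label{A}
A_t=2\Re\mathcal Q(x,w)-L(x)-L(y)-V_t(x)-V_t(y),
\end{equation}
where
$$\mathcal Q(x,w)=\langle\ff(x),\ff(\overline w)\rangle-P(x)-\overline{P(\overline w)}$$
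is a holomorphic polynomial of degree $2m$. In particular,
\begin{equation}\label{ph}
\text{$A_t$ is pluriharmonic at all points of $X$ with $x,y\notin K_t$.}
\end{equation}
When $\rho=1$, the critical points of $A_t$ with $x,y\notin K_t$ are the orbits of period one or two of the Schwarz reflection.

\subsection{A second monotone family}\label{sec-second}
We will also need to continue the deformation beyond time $T$, in a different direction. Let $\mathbb B$ be an open disc centered at $0$ that contains $K_T$ and the charges. For $\lambda\ge0$ put
$$Q^\lambda=Q+\lambda|q|^2,\qquad D^\lambda(x,y)=D(x,y)+\lambda|q(x)-q(y)|^2 .$$
These are $Q$ and $D$ with $q$ replaced by $\sqrt{1+\lambda}\,q$. Let $V^\lambda$ be the largest subharmonic function in $\mathbb B$ that is at most $Q^\lambda$ in $\mathbb B$ and at most $Q^\lambda-u_T$ on $\partial\mathbb B$. Denote
$$u^\lambda=Q^\lambda-V^\lambda,\qquad K^\lambda=\{u^\lambda=0\},\qquad A^\lambda(x,y)=u^\lambda(x)+u^\lambda(y)-D^\lambda(x,y).$$
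This is again a classical obstacle problem \cite{Caf}. The function $V^\lambda$ is continuous in $\overline{\mathbb B}$, locally $C^{1,1}$ in $\mathbb B$, and harmonic off $K^\lambda$. The set $K^\lambda$ is a compact subset of $\mathbb B$, since $u^\lambda=u_T>0$ on $\partial\mathbb B$. The analog of \eqref{ph} holds, and $u^0=u_T$.

Let $g$ be the solution of $-\Delta g=4|q'|^2$ in $\mathbb B$ with zero boundary values. For $\lambda<\lambda'$, the function $V^\lambda+(\lambda'-\lambda)|q|^2$ is admissible for $\lambda'$, and $V^{\lambda'}-(\lambda'-\lambda)(|q|^2+g)$ is admissible for $\lambda$. Hence
$$0\le u^\lambda-u^{\lambda'}\le(\lambda'-\lambda)\,g .$$
So $A^\lambda$ decreases and $K^\lambda$ increases with $\lambda$. Also, $V^\lambda$ depends continuously on $\lambda$, uniformly in $\overline{\mathbb B}$ and, by interior regularity, in $C^1_{\rm loc}(\mathbb B)$.

Consider the curve
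$$Z=\Big\{(x,y):\ \frac{q(x)-q(y)}{x-y}=0\Big\},\qquad\text{and let}\quad Y=X\setminus Z .$$
The curve meets the diagonal at the zeros of $q'$, and it is empty if $m=1$.

\begin{lemma}\label{exhaust}
If $E\subset Y\cap\mathbb B^2$ is compact, then $A^\lambda\le0$ on $E$ for all large $\lambda$.
\end{lemma}
\begin{proof}
On $E$ we have $|q(x)-q(y)|\ge c|x-y|$, so $D^\lambda\ge(c^2\lambda-C)|x-y|^2$. Since $u^\lambda\le u_T$, this proves the statement outside any given neighborhood of the diagonal.

Near the diagonal it suffices to show that for large $\lambda$, $u^\lambda$ vanishes on any given compact subset of $\mathbb B$ free of charges and of zeros of $q'$. Suppose $u^\lambda(z_0)>0$, and $\Delta Q^\lambda\ge4M$ in a closed disc $\{|z-z_0|\le\delta\}\subset\mathbb B$ without charges. The function $u^\lambda-M|z-z_0|^2$ is subharmonic in the part of the disc where $u^\lambda>0$. Hence $u^\lambda\ge M\delta^2$ somewhere on the boundary circle. As $\lambda\to\infty$ we can keep $\delta$ fixed and let $M\to\infty$, which contradicts $u^\lambda\le u_T$.
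\end{proof}

\subsection{Critical points over the contact set}
The next two lemmas apply both to the family $A_t$, $-1\le t\le T$, and to the family $A^\lambda$, $0\le\lambda\le\Lambda$, for any fixed $\mathbb B$ and $\Lambda$. We omit the index.

\begin{lemma}\label{contact}
$\rho>0$ on $K$.
\end{lemma}
\begin{proof}
Let $x\in K$. Since $V\le Q$ is subharmonic and $V(x)=Q(x)$, the function $Q-Q(x)$ has non-negative mean over small circles centered at $x$ in any conformal coordinate. So does $D(\cdot,x)$, which differs from it by a harmonic function vanishing at $x$. In particular $\rho(x)\ge0$, and $q'(x)\ne0$ by \eqref{nondeg}.

Take $\zeta=q(z)-q(x)$ as the coordinate and write $\pp(z)-\pp(x)=\sum_{n\ge1}{\bf b}_n\zeta^n$. The mean of $D(\cdot,x)$ over $|\zeta|=\delta$ is
$$\delta^2\big(1-\|{\bf b}_1\|^2\big)-\sum_{n\ge2}\|{\bf b}_n\|^2\delta^{2n}.$$
If $\rho(x)=0$, then $\|{\bf b}_1\|=1$, and therefore ${\bf b}_n=0$ for $n\ge2$. This gives $\rho\equiv0$, contrary to $\alpha>0$.
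\end{proof}

\begin{lemma}\label{gap}
There is $\epsilon_*>0$, the same for all members of the family, such that
$$x\in K,\quad \partial_xA(x,y)=0\qquad\Longrightarrow\qquad y=x\quad\text{or}\quad A(x,y)\ge\epsilon_* .$$
In the second family $y$ may be any point of $\overline{\mathbb B}$.
\end{lemma}
\begin{proof}
The pairs (parameter, $x$) with $x\in K$ form a compact set, so $\rho(x)$ is bounded below by a positive constant. Since $u\ge0$ is $C^1$, we have $\nabla u(x)=0$. With $v=\ff(x)-\ff(y)$, the equation $\partial_xA=0$ therefore reads
\begin{equation}\label{orth}
\langle\ff'(x),v\rangle=0.
\end{equation}
The form $\langle\cdot,\cdot\rangle$ has one positive square and is positive on $\ff'(x)$. So it is negative definite on the orthogonal complement of $\ff'(x)$, uniformly in $x$. By \eqref{nondeg},
$$A(x,y)\ge-D(x,y)=-\langle v,v\rangle\ge c\|v\|^2\ge c'|x-y|^2 .$$
For $y$ near $x$, the left side of \eqref{orth} equals $\overline{(x-y)}\,\big(\rho(x)+O(|x-y|)\big)$. Hence either $y=x$, or $|x-y|$ is bounded below.
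\end{proof}

\subsection{Behavior at infinity}
Denote $r=(|x|^2+|y|^2)^{1/2}$.

\begin{lemma}\label{infty}
There are $c,R>0$ such that the following holds at all points of $X$ with $r\ge R$.
\begin{itemize}
\item[(i)] $|\nabla A|\ge cr$ for every convex combination $A$ of the functions $A_t$, $-1\le t\le T$.
\item[(ii)] If $0\le A_T\le1$, then $\nabla A_T$ is not a real multiple of $\nabla r$.
\end{itemize}
\end{lemma}
\begin{proof}
The leading form of $\mathcal Q$ is
$$F(x,w)=\alpha x^mw^m-\beta x^{2m}-\overline\beta w^{2m}.$$
Since $\alpha>2|\beta|>0$, it has $2m$ distinct linear factors. So $F_x$ and $F_w$ have no common zero except the origin. Also $F_w(0,w)\ne0$ for $w\neq0$.

By symmetry we may assume $|w|\ge|x|$. From \eqref{A} we get
$$\partial_wA=F_w+O(r^{2m-2}),\qquad \partial_xA=F_x-\sum\frac{c_i}{x-a_i}+O(r^{2m-2}).$$
If $x$ is within distance $1$ of a charge, the first formula gives $|\nabla A|\ge cr^{2m-1}$. Otherwise the two formulas together give the same bound. This proves (i).

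Suppose (ii) fails along a sequence with $r\to\infty$, so that $\partial_xA_T=\nu\overline x$ and $\partial_wA_T=\nu\overline w$ with $\nu$ real. Then $\nu=O(r^{2m-2})$. Hence $1/|x-a_i|=O(r^{2m-1})$ and $L(x)=O(\log r)$. Pass to a subsequence along which $(x,w)/r\to(\xi,\omega)$ and $\nu/r^{2m-2}\to\nu_0$. At the point $(\xi,\omega)$ we have
$$\Re F=0,\qquad F_w=\nu_0\overline\omega,\qquad\text{and}\quad F_x=\nu_0\overline\xi\quad\text{if }\xi\ne0 .$$
Euler's identity gives $2mF=\nu_0$, so $\nu_0=0$. Thus $F_w=0$, and either $\xi=0$ or $F_x=0$. Both cases are impossible.
\end{proof}

\section{Morse theory of the Hele-Shaw flow}

Homology is taken with rational coefficients.

\subsection{One step}
Let $G'>G''$ be $C^1$ functions on an open subset of $\CC^2$. Put
$$G^\theta=(1-\theta)G'+\theta G'',\qquad \Theta=\frac{G'}{G'-G''},$$
so that
\begin{equation}\label{Theta}
G^\theta=(G'-G'')(\Theta-\theta).
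\end{equation}
We call a point a {\it crossing} if $G^\theta$ and $\nabla G^\theta$ vanish there for some $\theta\in[0,1]$. By \eqref{Theta}, the crossings are exactly the critical points of $\Theta$ in the slab $\{0\le\Theta\le1\}$.

\begin{lemma}\label{step}
Suppose that $0$ is a regular value of $G'$ and $G''$, that the slab is closed in $\CC^2$, and that $|\nabla\Theta|\ge1$ on the slab outside a bounded set. Denote $\mathcal H_n=H_n(\{G''<0\},\{G'<0\})$.
\begin{itemize}
\item[(i)] If $G'$ and $G''$ are smooth and strictly plurisubharmonic near the crossings, then $\mathcal H_n=0$ for $n\ge3$.
\item[(ii)] If $G'$ and $G''$ are pluriharmonic near the crossings, then there are finitely many crossings, $\mathcal H_n=0$ for $n\ne2$, and $\dim\mathcal H_2$ is the sum of the multiplicities of the crossings as zeros of $(\partial_xG^\theta,\partial_wG^\theta)$.
\end{itemize}
\end{lemma}
\begin{proof}
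The pair in question is $(\{\Theta<1\},\{\Theta<0\})$. The slab is complete, and $\Theta$ satisfies the Palais--Smale condition on it. So the set of crossings is compact and Morse theory applies \cite[Ch.~I]{Ch}. We use the Morse inequalities in the following form: if the critical points are finite in number, then $\dim\mathcal H_n$ is at most the total dimension of their $n$-th critical groups, with equality if all critical groups lie in one degree.

(i) By \eqref{Theta}, the Hessian of $\Theta$ at a crossing is a positive multiple of the Hessian of $G^\theta$. So $\Theta$ is strictly plurisubharmonic near the crossings. A $C^2$-small perturbation supported there makes all critical points non-degenerate and preserves this property. A non-degenerate critical point of a strictly plurisubharmonic function of two variables has index at most $2$.

(ii) The function $\Theta$ is real analytic near its compact critical set, so it has finitely many critical values. For each of them, the corresponding crossings form a compact complex analytic subset of an open set in $\CC^2$, and hence a finite set.

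By \eqref{Theta}, the critical groups of $\Theta$ at a crossing are those of $G^\theta$, which is locally the real part of a holomorphic function. Adding the real part of a small generic linear function splits a critical point of multiplicity $\mu$ into $\mu$ non-degenerate ones \cite{Mi}, each of index $2$. So the only non-zero critical group is in degree $2$, and it has dimension $\mu$.
\end{proof}

\subsection{Two-cycles in the sublevel set}
The following estimate is the main point of the argument.

\begin{prop}\label{cycles}
For all sufficiently small $\epsilon>0$, the kernel of the map $H_2(\{A_T<\epsilon\})\to H_2(X)$ has dimension at most $(m-1)(m+2d-2)$.
\end{prop}
\begin{proof}
Write $\NN=\{A_T<\epsilon\}$. We will compare $\NN$ with $Y$.

{\it Step 1: a compact set independent of $\epsilon$.} By Lemma \ref{infty}(ii) and a partition of unity, there is a smooth vector field on $X\cap\{r\ge R\}$ along which $r$ decreases at unit speed and $A_T$ decreases wherever $0\le A_T\le1$. For $\epsilon\le1$ its flow preserves $\NN$. So every class in $H_2(\NN)$ comes from $\NN_R:=\NN\cap\{r\le R\}$.

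On $Z\cap X$ we have
$$A_T=u_T(x)+u_T(y)+\|\pp(x)-\pp(y)\|^2>0.$$
Indeed, the last term is positive if $x\ne y$. If $x=y$, then $q'(x)=0$, and $x\notin K_T$ by Lemma \ref{contact}. It follows that for all small $\epsilon$ the sets $\NN_R$ lie in one compact polyhedron $E_0\subset Y$.

Since $H_2(E_0)$ is finite dimensional, there is a compact set $E$ with $E_0\subset E\subset Y$ such that every $2$-cycle in $E_0$ that bounds in $Y$ bounds in $E$. Choose the disc $\mathbb B$ of Section \ref{sec-second} so that $E\subset\mathbb B^2$. By Lemma \ref{exhaust}, choose $\Lambda$ so that $A^\Lambda\le0$ on $E$. None of these choices depends on $\epsilon$. From now on we take $\epsilon$ smaller than the constant $\epsilon_*$ of the family $A^\lambda$, $0\le\lambda\le\Lambda$.

{\it Step 2: a $2$-cycle $\gamma$ in $\NN_R$ that bounds in $Y$ bounds in $\NN$.} Fix $\epsilon'\in(0,\epsilon)$ such that $A_T<\epsilon'$ on $\gamma$. Let $R_1$ be the radius of $\mathbb B$, and let
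$$\Psi(x,y)=\frac1{R_1^2-|x|^2}+\frac1{R_1^2-|y|^2}.$$
This is a strictly plurisubharmonic exhaustion of $\mathbb B^2$. For a partition $0=\lambda_0<\dots<\lambda_M=\Lambda$, levels $\epsilon'<\epsilon_0<\dots<\epsilon_M<\epsilon$, and $\eta>0$, consider the functions
$$G_j=A^{\lambda_j}+\eta\Psi-\epsilon_j\qquad\text{on }X\cap\mathbb B^2 .$$
They decrease strictly with $j$, and the sets $\{G_j\le0\}$ are compact.

We claim that if $\eta$ and the mesh of the partition are small, then for any choice of levels every crossing of the pair $G_{j-1},G_j$ has $x,y\notin K^{\lambda_j}$. Suppose not. By symmetry there is a sequence of crossings with $x\in K^{\lambda_j}$ along which $\eta$ and the mesh tend to zero. A subsequence converges to some $\lambda$, $x\in K^\lambda$ and $y\in\overline{\mathbb B}$, with
$$\partial_xA^\lambda(x,y)=0,\qquad A^\lambda(x,y)\le\epsilon .$$
By Lemma \ref{gap}, $y=x$. Then $A^{\lambda_{j-1}}$, $A^{\lambda_j}$ and $\eta\Psi$ all tend to zero along the subsequence. This is impossible, because the levels exceed $\epsilon'$.

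By the claim, $G_{j-1}$ and $G_j$ are smooth and strictly plurisubharmonic near their crossings. By Sard's theorem we can choose the levels so that $0$ is a regular value of each $G_j$. Lemma \ref{step}(i) then shows that
$$H_2(\{G_0<0\})\to H_2(\{G_M<0\})\quad\text{is injective.}$$
For small $\eta$ we have $\gamma\subset\{G_0<0\}$ and $E\subset\{G_M<0\}$. Since $\gamma$ bounds in $E$, it bounds in $\{G_0<0\}\subset\NN$.

{\it Step 3: the homology of $Y$.} By Steps 1 and 2, the dimension we want is at most that of the kernel of $H_2(Y)\to H_2(X)$. Since $X$ is a product of two planar domains, $H_3(X)=0$. So by Alexander duality this kernel is isomorphic to
$$H_3(X,Y)\cong H^1_c(Z\cap X).$$

The curve $Z$ is given by a square-free polynomial of total degree $m-1$, whose coefficient of $y^{m-1}$ is a non-zero constant. Its discriminant in $y$ has degree at most $(m-1)(m-2)$. Projecting to the $x$-plane, we get
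$$\chi_c(Z)\ge(m-1)-(m-1)(m-2)$$
for the Euler characteristic with compact supports. Passing to $Z\cap X$ removes at most $2d(m-1)$ points. Finally, $H^0_c(Z\cap X)=0$, and $\dim H^2_c(Z\cap X)$ is the number of irreducible components of $Z$, which is at most $m-1$. Therefore
$$\dim H^1_c(Z\cap X)\le(m-1)(m-2)+2d(m-1).\qedhere$$
\end{proof}

\subsection{Counting births}
\begin{prop}\label{count}
Let $Q$ be non-degenerate, and let $-1=t_0<t_1<\dots<t_N=T$. For each $i\ge1$, let $\mathcal U_i$ be a finite family of disjoint bounded open sets $U\subset\CC$ such that
\begin{equation}\label{U}
U\cap K_{t_i}\ne\emptyset,\qquad \partial U\cap K_{t_i}=\emptyset,\qquad \overline U\cap K_{t_{i-1}}=\emptyset .
\end{equation}
Then $\sum_i\#\,\mathcal U_i\le B(m,d)$.
\end{prop}
\begin{proof}
Choose $\epsilon>0$ so small that Proposition \ref{cycles} holds for all levels up to $2\epsilon$, that $2\epsilon<\epsilon_*$ for the family $A_t$, and that
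\begin{equation}\label{U2}
u_{t_i}>\epsilon\ \text{ on }\partial U,\qquad u_{t_{i-1}}>\epsilon\ \text{ on }\overline U,\qquad(U\in\mathcal U_i).
\end{equation}
Take a refinement $-1=s_0<\dots<s_M=T$ of the partition and levels $\epsilon<\epsilon_0<\dots<\epsilon_M<2\epsilon$. Put
$$G_j=A_{s_j}-\epsilon_j,\qquad \NN_j=\{G_j<0\}\subset X .$$

We check the hypotheses of Lemma \ref{step}(ii) for the pairs $G_{j-1},G_j$. The slabs are closed in $\CC^2$, because $\Theta\to+\infty$ at the removed lines. We have $0<G_{j-1}-G_j=O(\log r)$, so Lemma \ref{infty}(i) gives $|\nabla\Theta|\to\infty$ on each slab as $r\to\infty$. It also shows that all crossings lie in $\{r<R\}$.

If the refinement is fine enough, every crossing has $x,y\notin K_{s_j}$. Otherwise, passing to a limit as before, we would find $t$, $x\in K_t$ and $y$ with $\partial_xA_t(x,y)=0$ and $\epsilon\le A_t(x,y)\le2\epsilon$, contrary to Lemma \ref{gap}. By \eqref{ph}, $G_{j-1}$ and $G_j$ are pluriharmonic near their crossings, and we can choose the levels to be regular.

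Thus the homology of each pair $(\NN_j,\NN_{j-1})$ lies in degree $2$. By the exact sequences of triples the dimensions add up, and
\begin{equation}\label{cross}
\#(\text{crossings})\le\dim H_2(\NN_M,\NN_0).
\end{equation}

{\it Each $U\in\mathcal U_i$ gives a crossing.} Interpolate the $G_j$ linearly to a strictly decreasing family $G_\tau$, $0\le\tau\le M$. On the diagonal we have $G_j(z,z)=2u_{s_j}(z)-\epsilon_j$. By \eqref{U} and \eqref{U2}, the minimum of $G_\tau(z,z)$ over $\overline U$ is positive at the parameter corresponding to $t_{i-1}$ and negative at the one corresponding to $t_i$. In between, $G_\tau(z,z)>0$ on $\partial U$.

So for some intermediate $\tau$ the minimum is zero and is attained at a point $z\in U$. Since $G_\tau$ is symmetric, its full gradient vanishes at $(z,z)$, and this point is a crossing. Different members of $\mathcal U_i$ give different points, and different values of $i$ give different slabs.

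{\it The right side of \eqref{cross}.} The exact sequence
$$H_3(X,\NN_M)\to H_2(\NN_M,\NN_0)\to H_2(X,\NN_0)$$
reduces the estimate to its outer terms. Since $H_3(X)=0$, the first of them is the kernel of $H_2(\NN_M)\to H_2(X)$. By Proposition \ref{cycles} its dimension is at most $(m-1)(m+2d-2)$.

For the second, note that $V_{-1}$ is constant, so $A_{-1}$ is pluriharmonic in all of $X$. Apply Lemma \ref{step}(ii) to $G'=G_0$ and $G''=G_0-\ell$, and let $\ell\to\infty$ through regular values. We find that $\dim H_2(X,\NN_0)$ is at most the number of isolated solutions, counted with multiplicities, of the system
$$\mathcal Q_x(x,w)=\sum\frac{c_i}{x-a_i},\qquad \mathcal Q_w(x,w)=\sum\frac{c_i}{w-\overline a_i}.$$
After clearing denominators, both equations have degree $2m+d-1$. By B\'ezout's theorem this number is at most $(2m+d-1)^2$. The sum of the two bounds is $B(m,d)$.
\end{proof}

\section{Degenerate potentials and proof of Theorem A}

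Let $Q$ be an arbitrary Lorentzian potential, and let $0=t_0<\dots<t_N$. For each $i\ge1$ choose finitely many components of $S_{t_i}$ that are disjoint from $S_{t_{i-1}}$. We need to show that at most $B(m,d)$ components have been chosen in total.

A component of a compact set is the intersection of the relatively open and closed subsets that contain it. So the chosen components of $S_{t_i}$ can be enclosed in disjoint bounded open sets $U$, one for each, such that
\begin{equation}\label{U3}
\sigma_{t_i}(U)>0,\qquad \partial U\cap S_{t_i}=\emptyset,\qquad \overline U\cap S_{t_{i-1}}=\emptyset .
\end{equation}
Call this family $\mathcal U_i$. Choose $t_i'\in(t_{i-1},t_i)$ so close to $t_i$ that $\sigma_{t_i'}(U)>0$ for all $U\in\mathcal U_i$, and put $t_0'=-1$.

For small $\eta>0$ consider the potential
$$\widetilde Q(z)=Q(z)-\eta|z|^2-2\eta\Re z^{2m}.$$
It is Lorentzian and non-degenerate, with the same $m$ and $d$. We mark the corresponding objects with a tilde. We claim that for small $\eta$,
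\begin{equation}\label{incl}
\widetilde K_{t_i'}\subset S_{t_i},\qquad 0\le i\le N.
\end{equation}
For $i=0$ both sets are empty. For $i\ge1$, take a large disc $\mathbb B$ containing the charges and all the contact sets involved. Outside $K_{t_i}$, the function $V_{t_i}-V_{t_i'}$ is non-negative and harmonic, and it is unbounded at infinity. So it is positive on $\partial\mathbb B$. By property (c) in Section \ref{sec-droplets}, the continuous function
$$v=\widetilde u_{t_i'}-u_{t_i}$$
is positive on $\partial\mathbb B$ for small $\eta$. It is non-negative on $S_{t_i}$, and in $\mathbb B\setminus S_{t_i}$ it satisfies
$$\Delta v\le\Delta\widetilde Q-\Delta Q=-4\eta<0 .$$
Hence $\widetilde u_{t_i'}\ge v>0$ in $\mathbb B\setminus S_{t_i}$, which proves \eqref{incl}.

By (c) again, $\widetilde\sigma_{t_i'}(U)>0$ for all $U\in\mathcal U_i$ when $\eta$ is small. Together with \eqref{U3} and \eqref{incl}, this shows that the families $\mathcal U_i$ satisfy \eqref{U} for the potential $\widetilde Q$ and the times $t_i'$. Proposition \ref{count} gives
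$$\sum_i\#\,\mathcal U_i\le B(m,d).$$
This proves Theorem A2. Theorem A1 follows from Theorem A2 and Lemma \ref{holes}.

\end{document}
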